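# A direct proof of the minimality of subcanonical curves

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

We work in the projective space $\mathbf P^3$ over an algebraically closed field $k$ of any characteristic, with homogeneous coordinate ring $R=k[X,Y,Z,T]$. Up to biliaison, a locally Cohen–Macaulay curve $C$ is determined by its Rao module $M_C=H^1_*\mathcal J_C$:

**Proposition 0.1 (Rao, cf. [R]).** *Two curves $C$ and $C'$ belong to the same biliaison class if and only if $M_{C'}\simeq M_C(-h)$ for some integer $h$.*

**Definition 0.2.** *We call $C$ minimal if such an isomorphism exists with $h\ge 0$ for every $C'$ in its class.*

Every class contains minimal curves (cf. [MDP], [BBM]). The classical way to recognize one uses the index of speciality $e(C)$:

**Proposition 0.3 (Lazarsfeld–Rao, cf. [LR]).** *A curve which lies on no surface of degree $e(C)+3$ is minimal.*

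Rank 2 bundles supply natural candidates which need not satisfy this condition (cf. 1.3). Hartshorne and Ellia asked:

**Question.** *Take the first twist of a rank 2 bundle on $\mathbf P^3$ that has a nonzero section. If such a section vanishes along a curve, must that curve be minimal?*

Martin-Deschamps proved that it must ([MD] 2.5). She first shows that the curve has no descending elementary biliaison ([MD] 2.4), by classifying the non-injective maps $\mathcal J_{C/Q}\to\mathcal O_Q(h)$ on a surface $Q$ and studying pairs of residual subcurves of $C$. She then concludes with the Lazarsfeld–Rao structure theorem, the irreducibility of the Hilbert schemes $H_{\gamma,M}$ and two openness lemmas. This second stage can be replaced by a later theorem of Strano, according to which every non-minimal curve has a descending elementary biliaison ([S], and [H2] for another proof). That combination is the simplest earlier proof I know.

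This article proves the theorem (2.3) without any of these results. No biliaison, subcurve or deformation is constructed. The tools are duality, the Auslander–Buchsbaum formula and unique factorization.

In the first section we view maps $I_C\to R/(q)$ as fractions on a surface $q=0$ containing $C$, and multiply them. A one-line identity shows that the fraction of lowest degree kills all those of negative degree. These therefore vanish along one component of the surface, and that component is *multiple*.

In the second section we apply this to the generic surface of given degree containing $C$. Its equation is linear in the parameters, so a multiple component cannot move. Reducing modulo that component compares the resolutions of $C$ and of any other curve of its class, and gives $h\geq0$.

Two ideas are borrowed. Multiplying a section of $\mathcal O_C$ of negative degree by one of lowest degree is the key idea of [MD] 2.4. Comparing two resolutions degree by degree, with the treatment of very low and very high degrees, comes from [LR]. Strano ([S] §2) extended that comparison to the intermediate degrees by means of a common factor of the surfaces containing $C$, and ranks along a surface also underlie [MDP] IV and [H2] 2.6. The contribution here is the product computation in 1.2 and the use of the resulting square factor in 2.2.

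**Notations.** A *curve* is a nonempty locally Cohen–Macaulay closed subscheme of $\mathbf P^3$ of pure dimension 1. Its saturated ideal is $I_C$, and $e(C)$ is the largest $n$ with $H^1\mathcal O_C(n)\neq0$. The graded ring $A_C=H^0_*\mathcal O_C$ is a finitely generated $R$-module of depth 2. The map $R\to A_C$ has kernel $I_C$, and its cokernel $M_C$ has finite length. Local duality and Serre duality give
$$\operatorname{Ext}^1_R(I_C,R)\simeq H^0_*\omega_C(4),\quad\text{a module whose lowest degree is } -e(C)-4. \tag{$*$}$$

If $P$ is a finite free graded module with a homogeneous basis, we write $P=P_{\le s}\oplus P_{>s}$, the summands being generated by the basis vectors of degree $\le s$ and $>s$.

## 1. Study of the fractions of negative degree on a surface

In this section the field $k$ is arbitrary. Let $C$ be a curve with $\omega_C\simeq\mathcal O_C(a-4)$, and write $I=I_C$, $A=A_C$, $e=e(C)$. Thus $(*)$ reads $\operatorname{Ext}^1_R(I,R)\simeq A(a)$.

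Let $q\in I$ be a nonzero form of degree $s$, and put $S=R/(q)$. Since $C$ has codimension 2, there is a form $c\in I$ prime to $q$. Then $S\subset S[1/c]$, and we set
$$H=\{\varphi\in S[1/c]\ :\ \varphi I\subset S\}.$$

**Lemma 1.1.** *Multiplication identifies $H$ with $\operatorname{Hom}_R(I,S)$, and there is an exact sequence of graded $R$-modules*
$$0\to S\to H\to A(a-s)\to0 .$$

**Proof.** A homomorphism $u:I\to S$ satisfies $c\,u(b)=b\,u(c)$ for all $b\in I$, so it is multiplication by $u(c)/c$. For the sequence, apply $\operatorname{Hom}_R(I,\cdot)$ to $0\to R(-s)\xrightarrow{q}R\to S\to0$, and use that $\operatorname{Hom}_R(I,R)=R$ and that $q$ kills $\operatorname{Ext}^1_R(I,R)\simeq A(a)$. ∎

**Proposition 1.2.** *Suppose $a\le s\le e+3$. There is an irreducible form $g$ such that $g^2$ divides $q$ and every homomorphism $I\to S$ of negative degree takes its values in $gS$.*

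**Proof.** Write $\varphi\mapsto\bar\varphi$ for the map $H\to A(a-s)$, which is bijective in negative degrees. By $(*)$ the lowest degree of $A(a-s)$ is $s-e-4<0$. So $H$ has a nonzero element $\chi$ of this degree, $\chi$ has lowest degree in $H$, and $\bar\chi$ has lowest degree in $A$. We claim that
$$\varphi\chi=0\quad\text{for every homogeneous }\varphi\in H\text{ of negative degree.}$$
As $\deg\varphi\chi<\deg\chi$, it is enough to show that $\varphi\chi\in H$.

Since $s\ge a$, the element $\bar\varphi$ has negative degree in the ring $A$, and hence $\bar\varphi\bar\chi=0$. Choose $\psi\in H$ with $\bar\psi=1$. The module $H/(S+S\psi)$ is a shift of $M_C$, so it has finite length. If $x$ is a large power of any one of the variables, we can therefore write
$$x\varphi=\alpha+\lambda\psi,\qquad x\chi=\beta+\mu\psi,\qquad\text{with }\alpha,\beta,\lambda,\mu\in R .$$
The image of $\lambda\mu$ in $A$ is $x^2\bar\varphi\bar\chi=0$. Thus $\lambda\mu\in I$, so $\lambda\mu\psi\in S$, and
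$$x^2\varphi\chi=\alpha\beta+(\alpha\mu+\beta\lambda+\lambda\mu\psi)\,\psi\ \in\ S+S\psi\ \subset\ H .$$
So the image of $\varphi\chi I$ in $S[1/c]/S$ is killed by a power of each variable. This image is zero, because $S[1/c]/S$ is a union of shifts of the modules $R/(q,c^j)$, which have positive depth. Hence $\varphi\chi\in H$, and the claim is proved.

Let $w$ be a form lifting $c\chi\in S$. Since $\chi\ne0$, some irreducible form $g$ occurs with higher multiplicity in $q$ than in $w$. Let $\varphi\in H$ have negative degree, let $b\in I$, and let $z\in R$ lift $b\varphi$. By the claim $q$ divides $wz$, so $g$ divides $z$. Thus $\varphi I\subset gS$. The case $\varphi=\chi$, $b=c$ shows that $g$ divides $w$, and therefore $g^2$ divides $q$. ∎

**Example 1.3.** The ideal $(X^2,\ XY^2,\ Y^4,\ XT^3+Y^2Z^2)$ defines a curve of the family in [MD] 1.12, attached to the Koszul module $R/(X,Y^2,Z^2,T^3)$. Here $a=2$ and $e=-1$. The curve lies on the quadric $q=X^2$, so 0.3 does not apply. On this quadric $\chi=X/Y^2$ and $g=X$.

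## 2. Minimality of subcanonical curves

**Definition 2.1** (cf. [MD] 2.1). *Let $\mathcal E$ be a rank 2 bundle on $\mathbf P^3$. A curve $C$ is called a subcanonical curve minimal for $\mathcal E$ if it is the zero scheme of a section of $\mathcal E(n)$, where $H^0\mathcal E(n-1)=0$.*

Put $a=c_1(\mathcal E(n))$. The section gives an exact sequence $0\to\mathcal O_{\mathbf P^3}\to\mathcal E(n)\to\mathcal J_C(a)\to0$ and an isomorphism $\omega_C\simeq\mathcal O_C(a-4)$ (cf. [H1] §1). Since $H^1\mathcal O_{\mathbf P^3}(-1)=0$, the curve lies on no surface of degree $<a$. We keep the notations $I$ and $e$.

**Proposition 2.2.** *Let $C$ be as in 2.1, and let $0\to P\to N\xrightarrow{\pi}I\to0$ be an exact sequence of graded modules with $P$ finite free. For each $s\le e+3$ there is an irreducible form $g\in R$ such that*
$$I\cdot N_s\subset P_{\le s}+gN,$$
*where $N_s$ is the homogeneous component of degree $s$ of $N$.*

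**Proof.** If $I_s=0$, then $N_s\subset P_{\le s}$ and any $g$ will do. Suppose $I_s\ne0$, so that $s\ge a$. Let $\nu_1,\dots,\nu_r$ be a basis of $N_s$. Extend scalars to the field of rational functions $K=k(t_1,\dots,t_r)$, indicated by a subscript, and put
$$\nu=\sum t_j\nu_j,\qquad q=\pi(\nu)=\sum t_j\,\pi(\nu_j)\neq0 .$$
The extension changes neither $a$ nor $e$, so 1.2 applies to $C_K$ and $q$, and provides a form $g$. By Gauss's lemma we may scale $g$ so that it is irreducible in $R[t_1,\dots,t_r]$ and $g^2$ divides $q$ in this ring. But $q$ has degree 1 in the $t_j$. Hence $g\in R$.

For $b\in I_K$, choose $\tilde b\in N_K$ with $\pi(\tilde b)=b$. The element $b\nu-q\tilde b$ lies in $P_K$, and its class modulo $qP_K$ does not depend on the choice of $\tilde b$. The coordinate of this class on a basis vector of degree $p$ is a homomorphism $I_K\to R_K/(q)$ of degree $s-p$. When $p>s$, its values are multiples of $g$, by 1.2. Since $g$ divides $q$, we obtain
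$$b\nu\in(P_{\le s}+gN)_K .$$
Now take $b\in I$. The $t_j$ are linearly independent over $k$, so each $b\nu_j$ lies in $P_{\le s}+gN$. ∎

**Theorem 2.3 (Martin-Deschamps).** *Every subcanonical curve $C$ which is minimal for a rank 2 bundle on $\mathbf P^3$ is minimal in its biliaison class.*

**Proof.** If $M_C=0$, Definition 0.2 holds with $h=0$. Suppose $M_C\ne0$, and let $C'$ be a curve with $M_{C'}\simeq M_C(-h)$. We must show that $h\ge0$. We use the standard fact that $C$ and $C'$ have resolutions with the same middle term (cf. [R], [LR]), and include its proof.

**Lemma 2.4.** *There are exact sequences of finitely generated graded modules*
$$0\to P\to N\to I\to0,\qquad 0\to P'\to N\to I_{C'}(h)\to0$$
*in which $P$ and $P'$ are free and $N$ is not free.*

**Proof.** Identify the cokernels of $\epsilon:R\to A_C$ and $\epsilon':R(h)\to A_{C'}(h)$ with one module $M$. Choose a surjection $L_0\to M$ from a finite free graded module, and lift it to $\sigma:L_0\to A_C$ and $\sigma':L_0\to A_{C'}(h)$. Choose a finite free graded module $L_1$ mapping onto
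$$\{(y,z,z')\in L_0\oplus R\oplus R(h)\ :\ \sigma y=\epsilon z,\ \ \sigma'y=\epsilon'z'\}.$$
For $y\in L_0$, the conditions $\sigma y\in\operatorname{im}\epsilon$ and $\sigma'y\in\operatorname{im}\epsilon'$ both say that $y$ maps to zero in $M$. So the following sequences are exact:
$$L_1\to L_0\to M\to0,$$
$$L_1\to L_0\oplus R\xrightarrow{(\sigma,-\epsilon)}A_C\to0,$$
$$L_1\to L_0\oplus R(h)\xrightarrow{(\sigma',-\epsilon')}A_{C'}(h)\to0 .$$
Let $N$, $P$, $P'$ be the kernels of their first arrows. The coordinate $z$ maps $N$ onto $\ker\epsilon=I$ with kernel $P$, and the coordinate $z'$ maps $N$ onto $I_{C'}(h)$ with kernel $P'$. By the Auslander–Buchsbaum formula, $A_C$ and $A_{C'}$ have projective dimension 2 and $M$ has projective dimension 4. Hence $P$ and $P'$ are free, and $N$ is not. ∎

**End of the proof of Theorem 2.3.** The modules $P$ and $P'$ have the same rank $m=\operatorname{rk}N-1$. Let $p_1\le\dots\le p_m$ and $p'_1\le\dots\le p'_m$ be the degrees of their basis vectors. Computing the first Chern class of $\widetilde N$ from each sequence of 2.4 gives $h=\sum(p'_i-p_i)$. It is therefore enough to show that $p'_i\ge p_i$ for all $i$, or equivalently that
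$$\operatorname{rk}P'_{\le s}\le\operatorname{rk}P_{\le s}\quad\text{for every }s .$$
Note that $N/P'_{\le s}$ is torsion-free, being an extension of $I_{C'}(h)$ by $P'_{>s}$.

*Case $s\le e+3$.* Take $g$ as in 2.2. Since $N/P'_{\le s}$ is torsion-free, $P'_{\le s}/gP'_{\le s}$ injects into $N/gN$. Choose a variable $x$ and a form $b\in I$, neither divisible by $g$. Multiply each basis vector of $P'_{\le s}$ by the power of $x$ that brings it into $N_s$, and then by $b$. The resulting elements of $N/gN$ are linearly independent over the domain $R/(g)$. By 2.2 they lie in the image of $P_{\le s}$, which is generated by $\operatorname{rk}P_{\le s}$ elements. The inequality follows.

*Case $s\ge e+4$.* By $(*)$, the module $\operatorname{Ext}^1_R(I,P_{>s})$ vanishes in degree 0. So the projection $P\to P_{>s}$ extends to a map $N\to P_{>s}$ of degree 0. Its kernel $N^\circ$ satisfies $N=N^\circ\oplus P_{>s}$ and has rank $\operatorname{rk}P_{\le s}+1$. For degree reasons $N^\circ$ contains $P'_{\le s}$. The quotient $N^\circ/P'_{\le s}$ is torsion-free, and it is nonzero because $N$ is not free. Hence $\operatorname{rk}P'_{\le s}\le\operatorname{rk}N^\circ-1=\operatorname{rk}P_{\le s}$. ∎
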